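# A population law for gray solitons released from a double-well trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how many gray solitons form when the barrier dividing a one-dimensional Bose–Einstein condensate is switched off. The initial state is the exact Gross–Pitaevskii ground state with a barrier $V_b$ and chemical potential $\mu$. Let $\mathcal N=\frac2\pi\int\sqrt{\min(V_b,\mu)}\,dx$. On a uniform background we prove that the population satisfies $\mathcal N-1.52<N<\mathcal N+3$ for every height, width and coupling of a Gaussian or super-Gaussian barrier. The constant 3 is optimal. For wide Gaussian barriers, $N$ is the even integer nearest to $\mathcal N$, outside vanishing windows around the steps. Raising or widening the barrier never removes a soliton and strictly slows each one. We show that this uniform problem is the local strong-coupling limit of the harmonic trap, symmetric or not, and that a $\pi$ phase imprint changes the population by exactly one.

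## I. Introduction

Solitons are localized waves in which nonlinearity compensates dispersion. In a Bose–Einstein condensate (BEC) with repulsive interactions they are density notches, called black when at rest and gray when moving [1]. A standard way to produce them is to split a condensate with a barrier and let the two fragments merge [2,3].

Hussain, Akram and Saif [4] simulated this process for a Gaussian barrier in a harmonic trap. At the parameters they sampled, the soliton population grew with the barrier height, the barrier width and the coupling. It was insensitive to a small asymmetry of the trap, and it became odd after a $\pi$ phase imprint. They gave no formula for the population.

Analytical counts rest on the Zakharov–Shabat eigenvalue problem [5,6]. It can be solved exactly for box-shaped wave functions [5,7,8], and Romero-Ros et al. [8] applied this solution to merging condensates. For slowly varying wave functions, the Bohr–Sommerfeld rule gives the count to leading order [9–11]. Liao and Plum [12] expressed the count through Sturm–Liouville problems whose coefficients contain the wave function. All these results take the wave function as given. In the release protocol the given quantity is the barrier, and the wave function solves a nonlinear equation with no closed-form solution.

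In this paper we count the solitons directly from the barrier. The number $\mathcal N$ is what the Bohr–Sommerfeld rule predicts for a Thomas–Fermi profile, and we do not claim that prediction as new. We prove three statements that, to our knowledge, are new:

- Its error is bounded by absolute constants for all parameters, including narrow and steep barriers where both approximations fail (Theorem 1).
- For wide barriers it determines the integer $N$ exactly (Theorem 2).
- The growth seen in [4] holds for all heights and widths, soliton by soliton (Theorem 3).

The main observation is that the Miura transform [13] of the ground state is a one-sided average of the barrier and inherits its log-concavity. We combine this with phase-angle methods of the kind used for linear bound states [14,15].

Section II sets up the model. Section III develops the counting procedure and proves the results, and Section IV concludes.

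## II. Theoretical Model

In oscillator units the condensate obeys

$$i\psi_t=-\tfrac12\psi_{xx}+\big[\tfrac12x^2+V_b+V_a+g|\psi|^2\big]\psi,\qquad \int|\psi|^2dx=1,$$

with $V_b=V_0e^{-x^2/\sigma^2}$, $V_a=V_1x_+$ and $x_+=\max(x,0)$. It starts in the ground state, with chemical potential $\mu$. Both $V_b$ and $V_a$ are removed at $t=0$.

Write $\psi=\sqrt{\mu/g}\,e^{-i\mu t}\Psi$, and measure lengths in units of $\mu^{-1/2}$ and times in units of $\mu^{-1}$. Then

$$i\Psi_t=-\tfrac12\Psi_{xx}+\Big[\frac{x^2}{2\mu^2}+V+U+|\Psi|^2-1\Big]\Psi,\tag{1}$$

where $V=He^{-x^2/\ell^2}$, $H=V_0/\mu$, $\ell=\sigma\sqrt\mu$ and $U=V_1\mu^{-3/2}x_+$.

At strong coupling the trap and the asymmetry drop out, as Theorem 4 shows. The initial state is then the positive solution of

$$u''=2(V+u^2-1)u,\qquad u(\pm\infty)=1,\tag{2}$$

and it evolves under

$$i\Psi_t=-\tfrac12\Psi_{xx}+(|\Psi|^2-1)\Psi,\qquad \Psi(x,0)=u(x).\tag{3}$$

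We call a barrier *admissible* if $V\in C^2(\mathbb R)$ is positive and even, and $\kappa=-V'/V$ is positive and convex on $(0,\infty)$. Then $\kappa(0)=0$, $\kappa'$ is nonnegative and nondecreasing, and $V$ decays at least as fast as a Gaussian. Examples are $He^{-|x/\ell|^m}$ with $m\ge2$. All barriers below are admissible.

Equation (3) is integrable. For real initial data its Zakharov–Shabat problem can be written as

$$a'=ua-\lambda b,\qquad b'=\lambda a-ub.\tag{4}$$

The eigenvalues in $(-1,1)$ are simple and conserved in time. Each corresponds to one soliton, with speed $|\lambda|$ and minimum density $\lambda^2$ [5,6]. As usual, **the population $N$ is the number of these eigenvalues.** We compare it with

$$\mathcal N=\frac{4S}{\pi},\qquad S=\int_0^\infty\sqrt{\min(V,1)}\,dx .$$

## III. Analytical Procedure

We first reduce the count to a single phase, and then estimate that phase.

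**Lemma 1 (ground state).** *Equation (2) has a unique positive solution. It is even, less than 1, and nondecreasing for $x\ge0$. On $x\ge0$ the function $W=1-u^2-u'$ satisfies*

$$W'=-2u(V-W),\qquad 0<W<\min(V,1).\tag{5}$$

*Proof.* Minimize $\int[\frac12u'^2+\frac12(1-u^2)^2+Vu^2]$ over $1+H^1(\mathbb R)$. Replacing $u$ by $\min(|u|,1)$ does not raise the energy, so a minimizer with $0\le u\le1$ exists. Equation (2) makes both inequalities strict.

If $u,\tilde u$ are positive solutions for barriers $V\le\tilde V$, then

$$\big(u^2(\tilde u/u)'\big)'=2u\tilde u\,(\tilde V-V+\tilde u^2-u^2).$$

Thus $\tilde u/u$ has no maximum above 1, and $\tilde u\le u$. This gives uniqueness, and hence evenness.

Suppose $u'<0$ on a maximal interval $(x_1,x_2)\subset(0,\infty)$. It is bounded because $u<u(\infty)$, and $u''(x_1)\le0\le u''(x_2)$. This contradicts (2), since $V+u^2$ decreases on the interval.

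Differentiating $W$ and using (2) gives the equation in (5). Since $W$ is bounded,

$$W(x)=\int_x^\infty V(y)\,2u(y)\,e^{-2\int_x^yu}\,dy.\tag{6}$$

The weight has total mass one, so $0<W<V$. Also $W\le1-u^2<1$. ∎

The inequality $(1-u)'\le-(1-u)+W$ shows that $u\to1$ exponentially.

For $\lambda>0$, eliminating $b$ from (4) gives

$$a''+Wa=(1-\lambda^2)a .\tag{7}$$

Put $k=\sqrt W$ and $u(0)=\cos\alpha$ with $0<\alpha<\pi/2$, so that $k(0)=\sin\alpha$. Take the solution of (7) with $\lambda=1$ and $a(\infty)=1$. Define a continuous phase $\chi$ by

$$\tan\chi=\frac{a'}{ka},\qquad\chi(\infty)=0 .$$

The limit is zero because $a'=\int_x^\infty Wa=O\big(k\int_x^\infty k\big)$.

**Lemma 2 (exact count).** *With $\Theta=\chi(0)+\alpha/2$, we have $N=2\lceil2\Theta/\pi\rceil$.*

*Proof.* System (4) is invariant under $(a,b,\lambda)\to(a,-b,-\lambda)$, so the spectrum is symmetric. Since $u$ is even, it is also invariant under $(a,b)(x)\to(b,a)(-x)$. Hence $\lambda$ is an eigenvalue exactly when the solution decaying at $+\infty$ has $b(0)=\pm a(0)$.

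Write this solution as $(a,b)=\varrho(\cos\vartheta,-\sin\vartheta)$, with $\vartheta(\infty,\lambda)\in[-\frac\pi2,-\frac\pi4]$. At $\lambda=1$ use the bounded solution. For $\lambda=0$ we have $\vartheta\equiv-\pi/2$. For $\lambda>0$,

$$\tan\vartheta=(a'/a-u)/\lambda .\tag{8}$$

The rapid decay of $W$ makes $\vartheta(0,\lambda)$ continuous up to $\lambda=1$. The identity $(a\,\partial_\lambda b-b\,\partial_\lambda a)'=\varrho^2$ gives

$$\partial_\lambda\vartheta(0,\lambda)=\varrho(0)^{-2}\int_0^\infty\varrho^2\,dx>0 .$$

Therefore

$$N=2\,\#\{j\ge0:\ -\tfrac\pi4+\tfrac{j\pi}2<\vartheta(0,1)\}.\tag{9}$$

At $x=0$ and $\lambda=1$, (8) reads $\tan\vartheta=\sin\alpha\tan\chi-\cos\alpha$. The two angles start in $(-\frac\pi2,\frac\pi2)$ at infinity and cross the odd multiples of $\pi/2$ together, at the zeros of $a$. So $\vartheta=-\frac\pi4+\frac{j\pi}2$ corresponds to $\chi=-\frac\alpha2+\frac{j\pi}2$, and (9) gives the claim. ∎

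**Lemma 3 (log-concavity).** *The function $K=-W'/W$ is positive and nondecreasing on $[0,\infty)$.*

*Proof.* Let $h=V/W>1$ and $p=u'/u\ge0$. Then $K=2u(h-1)>0$ and $h'/h=K-\kappa$. Differentiation gives

$$K'=2uhY,\qquad Y=p(1-h^{-1})+K-\kappa,$$

$$Y'=(p/h+2uh)Y+B,\qquad B=(1-h^{-1})(p'-p^2/h)-\kappa'.$$

We have $Y(0)=K(0)>0$. Suppose $Y<0$ on a maximal interval $(x_1,x_2)$. Then $x_1>0$ and $B(x_1)=Y'(x_1)\le0$. On this interval $\kappa\ge K$, so $h$ is nonincreasing.

Consider a subinterval on which $B>0$. There $p'>p^2/h\ge0$. Now $p'=2F-p^2$, where $F=V+u^2-1=V-W-u'$. Hence $F>0$, that is, $V-W>u'$. It follows that

$$F'=-\kappa V+2uu'\le-KV+2uu'=-2uh(V-W)+2uu'<0 .$$

Consequently $p''=2F'-2pp'<0$. So $p'-p^2/h$ and $1-h^{-1}$ are both positive and nonincreasing, while $\kappa'$ is nondecreasing. Thus $B$ is nonincreasing wherever it is positive. Since $B(x_1)\le0$, it never becomes positive on $(x_1,x_2)$.

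Therefore $Y'<0$ on this interval, so $x_2=\infty$ and $Y$ is eventually below a negative constant. Then $h'/h\le Y$ forces $h\to0$, contradicting $h>1$. ∎

Now use $s=\int_x^\infty k$ as the variable, and let $s_0=\int_0^\infty k$. From (7) and Lemma 3,

$$\frac{d\chi}{ds}=1-\frac{\sin2\chi}{R},\qquad R=\frac{4k}{K},\qquad \frac{dR}{ds}=2+4k\frac{d}{ds}\frac1K\ge2 .\tag{10}$$

Define the *lag* $D=s-\chi$. Let $j_{\nu,n}$ be the $n$th positive zero of the Bessel function $J_\nu$.

**Lemma 4 (phase lag).** *We have $0\le D\le j_{0,1}-\pi/2$. Moreover, once $\chi\ge(n+\frac12)\pi$, the lag stays between its values at $\chi=n\pi$ and $\chi=(n+\frac12)\pi$.*

*Proof.* Extend $R$ beyond $s_0$ with slope 2, and put $E=R-\sin2\chi$. For small $s$ we have $0<\chi\le s$ and $R\ge2s$, so $E>0$. At a first zero of $E$ we would have $dE/ds\ge2$, which is impossible. So $E>0$, and $\chi$ can serve as the variable:

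$$\frac{dD}{d\chi}=\frac{\sin2\chi}{E},\qquad \frac{d(E^2)}{d\chi}\ge4R-4E\cos2\chi\ge4\sin2\chi .$$

The lag has its minima at $\chi=n\pi$ and its maxima at $\chi=(n+\frac12)\pi$. We compare successive extrema by pairing points, with $0<\tau<\pi/2$.

*Minima.* Since $R$ increases, $E$ is larger at $(n+\frac12)\pi+\tau$ than at $(n+\frac12)\pi-\tau$. The rise of $D$ before a maximum therefore exceeds the fall after it. The minima are nondecreasing, starting from $D=0$.

*Maxima.* Integrating the inequality for $E^2$ gives $E(n\pi+\tau)\ge E(n\pi-\tau)$ for $n\ge1$. The fall of $D$ before a minimum is therefore at least the rise after it. The maxima are nonincreasing.

It remains to bound the first maximum. For $R=2s$, equation (10) has the solution $\chi_B$ with $\tan\chi_B=J_1(s)/J_0(s)$ and $\chi_B(0)=0$. Since $R\ge2s$, comparison gives $\chi\ge\chi_B$ until $\chi$ reaches $\pi/2$. The comparison is valid at the singular point $s=0$ because $1-\sin2\chi/(2s)$ decreases in $\chi$ for small $\chi$. Hence $\chi$ reaches $\pi/2$ at some $s\le j_{0,1}$. ∎

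**Lemma 5 (action).** *We have $S-\frac15\ln6\le s_0+\alpha/2<S+\pi/4$.*

*Proof.* The upper bound follows from (5) and $\alpha<\pi/2$. For the lower bound, set

$$k=\sin\beta,\quad c=\cos\beta,\quad r=u/c\in[u,1],\quad v=\sqrt{\min(V,1)},\quad y=v-k\in[0,1-k].$$

Then $\beta$ decreases from $\alpha$ to 0, and

$$u'=c^2(1-r^2),\qquad-\beta'=r(V-k^2)/k.\tag{11}$$

Since $V-k^2\ge y(2k+y)$,

$$v-k+\tfrac12\beta'\le M:=(1-r)y-\frac{ry^2}{2k}.$$

If $r=1$, then $M\le0=u'$. Otherwise put $\nu=r/[2k(1-r)]$. Using $1-\nu y\le(1+\nu y)^{-1}$ and then $y\le1-k$, we obtain

$$M\le\frac{(1-r)(1-k)}{1+\nu(1-k)}=\frac{u'}{(1+r)(1+k+\nu c^2)}.\tag{12}$$

Now

$$k+\nu c^2\ge2c\sqrt{k\nu}=u\sqrt{\frac2{r(1-r)}},\qquad(1+r)^2\ge8r(1-r).$$

So the last denominator in (12) is at least $1+r+4u\ge1+5u$. Integration gives

$$S-s_0-\frac\alpha2\le\int_0^1\frac{du}{1+5u}=\frac{\ln6}5 .\qquad∎$$

### A. Dependence of the population on barrier height and width

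#### 1. Symmetric double well

**Theorem 1 (population law).** *For every admissible barrier, $N$ is even, $N\ge2$, and*

$$\mathcal N-1.52<N<\mathcal N+3 .\tag{13}$$

*The constant 3 cannot be lowered, even for Gaussian barriers.*

*Proof.* We have $\Theta=s_0+\alpha/2-D(s_0)$, and $\Theta>0$ because $\chi$ increases with $s$. Lemmas 4 and 5 give

$$S-\big(j_{0,1}-\tfrac\pi2+\tfrac15\ln6\big)\le\Theta<S+\tfrac\pi4 .$$

The bracket is less than $1.1924$, and $\frac4\pi\times1.1924<1.52$. By Lemma 2, $4\Theta/\pi\le N<4\Theta/\pi+2$. This proves (13).

For optimality, take $V=H^{1-x^2/x_*^2}$ with $x_*$ fixed and $H\to\infty$. Then $S\to x_*$ and $\int_{x_*}^\infty(1+x)W\,dx\to0$.

On $[0,x_*]$ the function $u$ is convex and $u'\le1$. For $x<x'<x_*$, equation (2) gives $2u(x)\int_x^{x'}(V-1)\le1$. Thus $u\to0$ on $[0,x_*)$, and $u'\to0$ there by convexity. So $W\to1$ on this interval.

It follows that $a\to\cos(x_*-x)$ in $C^1[0,x_*]$, so $\chi(0)\to x_*$, while $\alpha\to\pi/2$. For $x_*$ slightly above $\pi/4$ we obtain $N=4$, with $\mathcal N$ arbitrarily close to 1. ∎

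For the Gaussian barrier, in the original units and with $L=\ln(V_0/\mu)$,

$$\mathcal N=\begin{cases}\sigma\sqrt{8V_0/\pi},&V_0\le\mu,\\[4pt] \dfrac{4\sigma}{\pi}\Big[\sqrt{\mu L}+\sqrt{\dfrac{\pi V_0}2}\,\operatorname{erfc}\sqrt{L/2}\Big],&V_0>\mu.\end{cases}\tag{14}$$

Up to the bounded error in (13), this settles the three dependences studied in [4]:

- **Width.** The population grows linearly in $\sigma$. The plateau reported in [4] for a finite cloud does not occur on a uniform background.
- **Height.** It grows as $\sqrt{V_0}$ for low barriers and as $\sqrt{\ln V_0}$ for high ones.
- **Coupling.** It grows with $\mu$ but saturates, since $N<\sigma\sqrt{8V_0/\pi}+3$ for every $\mu$.

For wide barriers the remaining uncertainty disappears.

**Theorem 2 (exact staircase).** *Let $V=He^{-x^2/\ell^2}$ with $H$ fixed. Then $\Theta-S\to-\pi/4$ as $\ell\to\infty$. Hence, for any $\delta>0$ and all large $\ell$, $N$ is the even integer nearest to $\mathcal N$ whenever $\mathcal N$ is at distance at least $\delta$ from the odd integers.*

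*Proof. Step 1: the profile.* Consider any sequence of translates of $u$ with $\ell\to\infty$. A subsequence converges in $C^1_{\rm loc}$ to a bounded nonnegative solution of $w''=2(V_*+w^2-1)w$ on $\mathbb R$, with $V_*$ constant. By the phase portrait, the only such solutions are $0$ and $\sqrt{(1-V_*)_+}$.

If $V_*<1$, the limit $0$ is impossible. Indeed, we would have $-u''/u\ge1-V_*$ on arbitrarily long intervals, and Sturm comparison would force $u$ to vanish. Therefore, uniformly in $x$,

$$u'\to0,\qquad u^2-(1-V)_+\to0,\qquad W-\min(V,1)\to0 .$$

*Step 2: the action.* We have $\nu c^2\ge u^2/[2(1-r)]$ and $1-r\le u'/u^2$. So (12) gives $M\le u'\min(1,2u'/u^4)$, and Step 1 yields $S-s_0-\alpha/2\le o(1)$.

Conversely, (11) gives $v-k\ge-\beta'k/(v+k)$ wherever $V\le1$. Fix a small $\epsilon>0$. On the set $\epsilon\le k\le1-\epsilon$ we have $V\le1$ for large $\ell$, and $k/(v+k)\to\frac12$ uniformly. Elsewhere $v-k\ge0$. Hence $S-s_0\ge\alpha/2-O(\sqrt\epsilon)-o(1)$. Together these bounds give $s_0+\alpha/2-S\to0$.

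*Step 3: the lag.* Define $\zeta>0$ by $\zeta e^{\zeta^2/2}=\ell\sqrt H$. Put $\omega=\zeta/\ell$ and $\xi=\omega(x-\ell\zeta)$. Then $\zeta\to\infty$, $\omega\to0$, and

$$V/\omega^2=e^{-2\xi-\xi^2/\zeta^2}.$$

The origin $x=0$ lies at $\xi=-\zeta^2\to-\infty$.

By (6) and Step 1, $W/\omega^2\to e^{-2\xi}$ for each $\xi$, and $W/\omega^2\le e^{-2\xi}$. Apply dominated convergence to the Volterra equation for $a$. Locally uniformly in $\xi$, we get $s\to e^{-\xi}$ and $a\to J_0(e^{-\xi})$, the latter together with its $\xi$-derivative. Thus $\chi\to\chi_B$ locally uniformly in $s$.

For each fixed $n\ge1$, the lags at $\chi=n\pi$ and $\chi=(n+\frac12)\pi$ therefore tend to

$$j_{1,n}-n\pi\qquad\text{and}\qquad j_{0,n+1}-(n+\tfrac12)\pi .$$

By Lemma 4, $D(s_0)$ lies between these two lags for large $\ell$. Both limits tend to $\pi/4$ as $n\to\infty$, so $D(s_0)\to\pi/4$.

Finally, Lemma 2 gives $N=2\lceil\mathcal N/2-\frac12+o(1)\rceil$. ∎

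Since $\mathcal N$ is proportional to $\ell$, Theorem 2 also shows that the constant 1.52 in (13) cannot be replaced by any number below 1.

As an illustration, take the parameters of Fig. 1 of [4]: $g=500$, $\sigma=0.632$ and $V_0=100,500,900$. With the barrier-free Thomas–Fermi value $\mu=(3g/4\sqrt2)^{2/3}\approx41.3$, formula (14) gives $\mathcal N\approx8.4,\ 10.7,\ 11.5$. The nearest even integers are $8,10,12$, which are the populations reported there. This agreement is only indicative. In that finite cloud the barrier raises $\mu$ by roughly 10–15%, enough to move the middle value just past 11.

The bounds (13) alone would allow $N$ to fluctuate as the barrier grows. The next result excludes this.

**Theorem 3 (monotonicity).** *Let $V\ne\tilde V$ be admissible, with $\tilde V/V\ge1$ and nondecreasing on $[0,\infty)$. Then $\tilde N\ge N$. If $\lambda_1<\lambda_2<\cdots$ are the positive eigenvalues, then $\tilde\lambda_j<\lambda_j$ for every $j\le N/2$.*

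The hypothesis holds when a Gaussian is raised or widened at fixed $\mu$. In either case, every existing soliton becomes strictly slower and deeper.

*Proof.* Let $z=u-\tilde u$, which is nonnegative by the proof of Lemma 1. It solves

$$-\tfrac12z''+(V+u^2+u\tilde u+\tilde u^2-1)z=(\tilde V-V)\tilde u,$$

so $z>0$ by the strong maximum principle.

We claim that $Z=\tilde W-W=z'+(u+\tilde u)z$ is nonnegative. By (5),

$$Z'=2uZ+2u\tilde V(\Gamma-\rho),\qquad\Gamma=\frac{z(\tilde V-\tilde W)}{u\tilde V},\qquad\rho=1-\frac V{\tilde V}.$$

We have $Z(0)>0$. Suppose $Z<0$ on a maximal interval $(x_1,x_2)$. Then $Z'(x_1)\le0$, so $\Gamma(x_1)\le\rho(x_1)$. On the interval,

$$\frac{z'}z<-(u+\tilde u),\qquad\frac{(\tilde V-\tilde W)'}{\tilde V-\tilde W}=\frac{\tilde V'}{\tilde V-\tilde W}+2\tilde u\le\frac{\tilde V'}{\tilde V}+2\tilde u .$$

Hence $\Gamma'/\Gamma<-z-u'/u<0$. Since $\rho$ is nondecreasing, $\Gamma<\rho$ and $Z'<0$ throughout the interval. Then $x_2=\infty$ and $Z$ cannot tend to zero, a contradiction.

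Thus $\tilde W\ge W$, strictly near $x=0$. Fix $\lambda\in(0,1]$ and consider the solutions of (7) used in Lemma 2. Near infinity,

$$a\tilde a'-\tilde aa'=\int_x^\infty Z\,a\tilde a\ge0 .$$

By Sturm comparison, the continuous angle whose tangent is $a'/a$ is strictly larger at $x=0$ for $\tilde W$ than for $W$. Since also $\tilde u(0)<u(0)$, equation (8) gives $\tilde\vartheta(0,\lambda)>\vartheta(0,\lambda)$. Both angles increase with $\lambda$, so each level in (9) is reached at a smaller $\lambda$ for $\tilde V$. ∎

#### 2. Harmonic confinement and the asymmetric double well

We now justify the passage from (1) to (2) and (3).

**Theorem 4.** *Fix $V$ and $V_1\ge0$. Let $\Psi_\mu$ start in the positive ground state of (1) and evolve with $V$ and $U$ removed. As $\mu\to\infty$, $\Psi_\mu$ converges uniformly on compact sets of $(x,t)$ to the solution of (3). In particular, the limiting population does not depend on the asymmetry.*

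*Proof.* The evolution conserves

$$\mathcal F[\Psi]=\int\Big[\tfrac12|\Psi'|^2+\Big(\frac{x^2}{2\mu^2}-1\Big)|\Psi|^2+\tfrac12|\Psi|^4\Big]dx .$$

Let $\eta$ be its positive minimizer. The maximum principle gives $\eta\le1$. It also gives $\eta\le e^{-\sqrt2(x-2\mu)}$ for $x\ge2\mu$, where $\eta''\ge2\eta$. The argument of Step 1 above shows that $\eta\to1$ in $C^1_{\rm loc}$.

Integration by parts yields the Lassoued–Mironescu decomposition [16]:

$$\mathcal E:=\mathcal F[\Psi_\mu]-\mathcal F[\eta]=\frac12\int\Big[\eta^2|(\Psi_\mu/\eta)'|^2+(|\Psi_\mu|^2-\eta^2)^2\Big]dx .$$

The initial state $\Psi_0$ minimizes $\mathcal F+\int(V+U)|\Psi|^2$. Comparing it with $\eta$ and using Young's inequality,

$$\mathcal E\le\int(V+U)(\eta^2-\Psi_0^2)\le\int V+\int_0^{2\mu}U^2+\frac{\mathcal E}2+\int_{2\mu}^\infty U\eta^2 .$$

Here $\int_0^{2\mu}U^2=\frac83V_1^2$, and the last integral is $O(\mu^{-1/2})$. So $\mathcal E$ is bounded uniformly in $\mu$ and $t$.

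Consequently $\Psi_\mu$ is bounded in $H^1_{\rm loc}$, and $\partial_t\Psi_\mu$ is bounded in $H^{-1}_{\rm loc}$. A subsequence converges locally uniformly to a solution $\Psi$ of the equation in (3), with $\int[|\Psi'|^2+(1-|\Psi|^2)^2]$ bounded in time. Its initial value is a nonnegative finite-energy solution of the stationary equation, so it equals $u$.

Such a solution $\Psi$ is bounded and has $\Psi_t\in L^\infty_tH^{-1}_x$. Thus $\Psi-u$ is locally bounded in time with values in $H^1$. The difference $w$ of two such solutions satisfies $\frac d{dt}\|w\|_2^2\le C\|w\|_2^2$, so it vanishes. The limit is therefore unique, and the whole family converges. ∎

### B. Phase imprinting and the dark soliton

An ideal $\pi$ imprint on one fragment replaces $u(x)$ by $\operatorname{sgn}(x)u(x)$ in (4). Let $N_\pi$ be the number of eigenvalues in $(-1,1)$ for this potential. For box-shaped data, the resulting change of parity is known [5,8].

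**Corollary.** *The imprinted state has the eigenvalue $\lambda=0$, corresponding to a black soliton at rest, and $|N_\pi-N|=1$. Under the hypothesis of Theorem 3, $\tilde N_\pi\ge N_\pi$.*

*Proof.* The problem on $x>0$ is unchanged. The reflection symmetry is now $(a,b)(x)\to(a,-b)(-x)$, so the eigenvalue condition becomes $a(0)b(0)=0$. Equivalently, $\vartheta(0,\lambda)\in\frac\pi2\mathbb Z$. This holds at $\lambda=0$, and therefore

$$N_\pi=1+2\,\#\{j\ge0:\ j\pi/2<\vartheta(0,1)\}.$$

These levels interlace those in (9), which gives $|N_\pi-N|=1$. Monotonicity follows from $\tilde\vartheta(0,1)>\vartheta(0,1)$. ∎

## IV. Conclusion

The population of gray solitons released from a barrier is fixed by one explicit integral of that barrier, up to the absolute error in (13). For wide Gaussian barriers the integral determines the population exactly, away from the steps. At fixed chemical potential the population is nondecreasing in height and width, and each soliton slows as the barrier grows. A fixed asymmetry has no effect on the count in the strong-coupling limit, and a $\pi$ imprint changes it by one.

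These counts are exact statements about the uniform problem, which is the local limit of the trap. At finite $\mu$ the trap breaks integrability, and we have not estimated the resulting corrections or treated the slow oscillation of the collision point seen in [4]. The best lower constant in (13) lies between 1 and 1.52, and its value remains open.
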